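\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{defin}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{illu}[prop]{Illustration}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hk}{\widehat{k}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\pen}{\widehat{\mathrm{pen}}}
\newcommand{\cF}{\mathcal{F}_\gamma^r}
\newcommand{\cA}{\mathcal{A}_\lambda^d}
\newcommand{\cR}{\mathcal{R}_\omega}
\newcommand{\sqn}[1]{\lVert #1\rVert_\omega^2}

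\title{A short proof of the adaptive risk bound in Gaussian\\
inverse regression with partially unknown operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a linear inverse problem in which both the image
and the singular values of the operator are observed with Gaussian
errors. Johannes and Schwarz proved a risk bound for an orthogonal series
estimator whose dimension is selected by means of a random penalty. We
give a short, self-contained proof of their theorem, for the same
estimator and with the same tuning constants.

\noindent The proof bounds the loss pathwise and takes expectations only
at the end. It uses no conditioning and no Bernstein or Talagrand
inequality, and it does not enclose the penalty between deterministic
sequences. It also shows that the additional condition on the singular
values in the original statement is unnecessary, and that the errors in
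the singular values need not be independent of each other or of the
errors in the image.
\end{abstract}

{\footnotesize
\noindent\emph{AMS subject classifications:} 62G05, 62G08.\\[.5ex]
\emph{Keywords:} inverse problem, noisy singular values, orthogonal series
estimator, random penalty, adaptation.\par}

\section{Introduction}

Let $A$ be an injective compact linear operator between separable Hilbert
spaces $H$ and $G$. We wish to recover $f\in H$ from a noisy version of
$Af$ when the singular functions of $A$ are known but its singular values
have to be measured. Such problems were studied by \citet{Neu97} in
density deconvolution and by \citet{CH05} in the Gaussian sequence space
model. This note concerns the main result of \citet[Theorem~3.6]{JS12}, a
risk bound for a fully data-driven estimator which requires no relation
between the two noise levels.

The model is as follows. We have $A\varphi_j=a_j\psi_j$ for a known
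orthonormal basis $\{\varphi_j\}$ of $H$, a known orthonormal system
$\{\psi_j\}$ in $G$, and unknown numbers $a_j>0$. Writing
$[f]_j:=\langle f,\varphi_j\rangle_H$, we observe
\begin{equation}\label{eq:model}
Y_j=a_j[f]_j+\sqrt{\eps}\,\xi_j
\qquad\text{and}\qquad
X_j=a_j+\sqrt{\sigma}\,\eta_j\qquad(j\in\N),
\end{equation}
with independent standard normal errors $\xi_j,\eta_j$ and known
$\eps,\sigma\in(0,1)$. The loss is measured by
$\sqn{h}:=\sum_j\omega_j[h]_j^2$ for given weights $\omega_j>0$. The
candidate estimators are
\[
\hf_k:=\sum_{j=1}^k X_j^\dagger Y_j\,\varphi_j,
\qquad\text{where}\quad X_j^\dagger:=X_j^{-1}\ind\{X_j^2\geq\sigma\}.
\]
Johannes and Schwarz choose among them by a rule modelled on that of
\citet{GL11}. Given penalties $\pen_k$ and a maximal dimension $\hK$, both
computed from $X=(X_j)_{j\in\N}$, they let $\hk$ be the \emph{smallest}
minimizer over $1\leq k\leq\hK$ of
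\begin{equation}\label{eq:rule}
\max_{k\leq j\leq\hK}\big\{\sqn{\hf_j-\hf_k}-\pen_j\big\}+\pen_k .
\end{equation}

The difficulty is that $\pen_k$ and $\hK$ are random. The original proof
encloses each of them between two deterministic quantities on an event of
high probability. On this event it applies a Bernstein-type inequality.
On the complement it uses a crude moment bound, which has to be offset by
a probability of order $\sigma^6$. This takes six auxiliary lemmas and an
additional condition on the singular values, recalled in
\eqref{eq:extra} below.

Two observations shorten the argument. First, the amount by which the
noise from $Y$ exceeds the random penalty is bounded, in every dimension
$l\geq2$ and \emph{whatever the value of $X$}, by
$24\eps\exp\{(\xi_1^2+\dots+\xi_l^2)/4-7l\}$. The expectations of these
bounds form a geometric series. We therefore need neither a deterministic
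lower bound for the penalty nor an upper bound for $\hK$. Second, the rule
\eqref{eq:rule} is unchanged if $\pen_1$ is subtracted from all penalties.
The first dimension then carries no penalty, and we can compare $\hk$
with it whenever $X$ is atypical. A single inequality thus covers both
the good event and its complement.

\medskip

Section~\ref{sec:minimax} introduces the classes of solutions and
operators. Section~\ref{sec:adaptation} contains the key lemma and the
theorem, and the remaining computations are in the appendix. All we use
about a standard normal variable $Z$ is that
\begin{equation}\label{eq:gauss}
\E Z^4=3,\qquad \E e^{Z^2/4}=\sqrt2,\qquad
\PP(Z<-x)\leq e^{-x^2/2}\quad(x\geq0).
\end{equation}

We know of no proof of the theorem other than the original one. The
closest alternative arguments concern different estimators and proceed by
conditioning on the measurements of the operator. \citet{Roc11} obtains
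conditional oracle inequalities for a thresholding procedure.
\citet{BJS23} treat a penalized spectral cut-off estimator in
multiplicative deconvolution by conditioning and Talagrand's inequality.
In circular deconvolution, \citet{JL21} avoid a random maximal dimension
by changing the procedure. Our first observation is a pathwise substitute
for the conditioning argument.

Several ingredients are borrowed. Lemma~\ref{lem:key} is a variant of the
basic inequality of model selection \citep[cf.][]{BBM99} and takes the
place of Lemma~3.1 of \citet{JS12}. Its proof first rewrites
\eqref{eq:rule} as a penalized least squares criterion. We claim no
novelty for this step; on the relation between Lepski-type rules and
penalization, see \citet{Bir01} and \citet{Cha13}. The logarithmic factor
in the penalty is exploited as in Lemma~A.3 of \citet{JS12}, where the
penalty is deterministic. Finally, Lemma~\ref{lem:inverse} is a pathwise
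form of a moment bound going back to \citet{Neu97}. Everything needed for
the theorem is proved below.

\section{Minimax}\label{sec:minimax}

For $r>0$, $d\geq1$ and weight sequences $\gamma$ and $\lambda$, let
\[
\cF:=\Big\{f\in H\;\Big|\;\sum_{j\in\N}\gamma_j[f]_j^2\leq r\Big\},
\qquad
\cA:=\Big\{A\;\Big|\;1/d\leq a_j^2/\lambda_j\leq d
\text{ for all }j\in\N\Big\},
\]
where $A$ ranges over the operators with the given singular functions.
The maximal risk of an estimator $\widetilde f$ is
$\cR(\widetilde f,\cF,\cA):=\sup_{f\in\cF}\sup_{A\in\cA}
\E\sqn{\widetilde f-f}$. Our only hypothesis is the standing assumption of
\citet{JS12}.

\begin{assumption}\label{ass}
The sequences $\gamma$, $\omega$ and $\lambda$ are strictly positive and
have first term $1$. Both $\omega/\gamma$ and $\lambda$ are
non-increasing.
\end{assumption}

\begin{illu}\label{illu:cases}
The weights $\gamma_j=j^{2p}$ and $\omega_j=j^{2s}$ with $0\leq s\leq p$
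correspond to estimating the $s$-th derivative of a function of Sobolev
smoothness $p$. Polynomial and exponential decay of $\lambda$ give mildly
and severely ill-posed problems, respectively. The assumption also allows
faster decay, such as $\lambda_j=\exp(1-2^{j-1})$.
\end{illu}

Let $f_k:=\sum_{j\leq k}[f]_j\varphi_j$. Under Assumption~\ref{ass}, every
$f\in\cF$ satisfies
\begin{equation}\label{eq:bias}
B_k:=\sqn{f-f_k}\leq r\,\omega_k/\gamma_k\leq r\qquad(k\in\N).
\end{equation}
The rates associated with the two noise levels are
\[
\chi_\eps:=\min_{k\in\N}\max\Big(\frac{\omega_k}{\gamma_k},\,
\eps\sum_{j=1}^k\frac{\omega_j}{\lambda_j}\Big)
\qquad\text{and}\qquad
\kappa_\sigma:=\sup_{k\in\N}\frac{\omega_k}{\gamma_k}
\min\Big(1,\frac{\sigma}{\lambda_k}\Big).
\]
Conditions under which $\max(\chi_\eps,\kappa_\sigma)$ is the minimax rate
are given in Section~2 of \citet{JS12}. They explain the interest of the
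bound below, but play no part in its proof.

\section{Adaptation}\label{sec:adaptation}

We begin with a deterministic inequality. Put $V_k:=\sqn{\hf_k-f_k}$, so
that $\sqn{\hf_k-f}=V_k+B_k$, and
\[
q_k:=\pen_k-\pen_1,\qquad R:=\max_{1\leq l\leq\hK}\,(3V_l-q_l).
\]

\begin{lem}\label{lem:key}
Let $\sqn{f}<\infty$ and $\hK\in\N$, and suppose that $q_k\geq0$ for all
$k$. Then the smallest minimizer $\hk$ of \eqref{eq:rule} satisfies
\[
\sqn{\hf_{\hk}-f}\leq 3B_k+3q_k+R\qquad\text{for all }1\leq k\leq\hK.
\]
\end{lem}

\begin{proof}
Let $\Gamma_k:=\sqn{\hf_k}-q_k$. Since
$\sqn{\hf_j-\hf_k}=\sqn{\hf_j}-\sqn{\hf_k}$ for $j\geq k$, the criterion
\eqref{eq:rule} equals $\max_{k\leq j\leq\hK}\Gamma_j-\Gamma_k$. This is
non-negative, vanishes at the first maximizer of $\Gamma$ on
$\{1,\dots,\hK\}$, and is positive before it. Hence $m:=\hk$ is that
maximizer, and $\Gamma_m\geq\Gamma_k$. Note also that for $i\leq l$,
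\[
\sqn{f_l-f_i}=B_i-B_l\qquad\text{and}\qquad
\sqn{(\hf_l-\hf_i)-(f_l-f_i)}=V_l-V_i .
\]
If $m\leq k$, then $\sqn{\hf_k-\hf_m}\leq q_k-q_m\leq q_k$. Thus
$B_m-B_k\leq2q_k+2(V_k-V_m)$, and
\[
V_m+B_m\leq B_k+2q_k+2V_k\leq B_k+3q_k+R .
\]
If $m>k$, then $q_m-q_k\leq\sqn{\hf_m-\hf_k}\leq2V_m+2B_k$. Thus
\[
3V_m\leq R+q_m\leq R+q_k+2V_m+2B_k ,
\]
and $V_m+B_m\leq3B_k+q_k+R$ because $B_m\leq B_k$.
\end{proof}

We now recall the penalty and the maximal dimension. The following is
Definition~3.2 of \citet{JS12}, with its two cut-off indices merged into
their minimum.

\begin{defin}\label{def}
Let $\omega_j^+:=\max_{i\leq j}\omega_i$,
$N_\eps:=\max\{1\leq N\leq\eps^{-1}\mid\omega_N^+\leq\eps^{-1}\}$ and
$v_\sigma:=(8\log\log(\sigma^{-1}+20))^{-1}$. For a sequence $\alpha$ of
non-zero real numbers, put
\[
\Delta_k^\alpha:=\max_{1\leq j\leq k}\frac{\omega_j}{\alpha_j^2},
\qquad
\delta_k^\alpha:=k\,\Delta_k^\alpha\,
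\frac{\log(\Delta_k^\alpha\vee(k+2))}{\log(k+2)},
\]
and let $K^\alpha$ be the largest integer
$1\leq k\leq N_\eps\wedge\sigma^{-1}$ such that
\begin{equation}\label{eq:cap}
\alpha_j^2>\max\big(j\,\omega_j^+\eps\lvert\log\eps\rvert,\;
\sigma^{1-v_\sigma}\big)\qquad\text{for all }2\leq j\leq k .
\end{equation}
\end{defin}

Almost surely no $X_j$ vanishes. The estimator $\hf_{\hk}$ of Johannes and
Schwarz is obtained with
\[
\hK:=K^X\qquad\text{and}\qquad\pen_k:=600\,\eps\,\delta_k^X ,
\]
and its risk bound is expressed in terms of
$K^-:=K^{\sqrt{\lambda/(4d)}}$ and $\delta_k:=\delta_k^{\sqrt\lambda}$.
Observe that $\pen_1\geq600\eps X_1^{-2}$ has infinite expectation. This
is why we subtract it.

The subtraction costs at most two thirds of any other penalty. Indeed,
$\Delta_l^X\log(\Delta_l^X\vee(l+2))$ is non-decreasing in $l$, and
$l/\log(l+2)\geq2/\log4>3/(2\log3)>1$ for $l\geq2$. Consequently
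$\delta_l^X\geq\frac32\delta_1^X$ for $l\geq2$, and we have
\begin{equation}\label{eq:pen}
q_1=0,\qquad
q_l\geq200\,\eps\,\delta_l^X\quad\text{and}\quad
\delta_l^X/\Delta_l^X\geq l\vee\log\Delta_l^X\qquad(l\geq2).
\end{equation}
In particular, Lemma~\ref{lem:key} applies. The properties
\eqref{eq:pen} also suffice to control its remainder term, however large
$\hK$ may be.

\begin{prop}\label{prop:remainder}
Under Assumption~\ref{ass}, for all $f\in\cF$ and $A\in\cA$,
\[
\E R\leq192\,d\,r\,\kappa_\sigma+61\,d\,\eps .
\]
\end{prop}

It remains to ensure that the dimensions $k\leq K^-$ are available and not
penalized too heavily. This only requires a lower bound for the $|X_j|$.

\begin{prop}\label{prop:event}
Let Assumption~\ref{ass} hold and let $A\in\cA$. On the event
\[
\Omega:=\{X_j^2\geq\lambda_j/(4d)\text{ for all }1\leq j\leq K^-\}
\]
we have $\hK\geq K^-$, and $\delta_k^X\leq16d^2\delta_k$ for all
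$k\leq K^-$. Moreover, $\PP(\Omega^c)\leq(8d+c_0)\,\sigma$ with a
numerical constant $c_0$.
\end{prop}

\begin{theo}\label{theo:main}
There is a numerical constant $C$ such that, under Assumption~\ref{ass}
and for all $\eps,\sigma\in(0,1)$,
\[
\cR(\hf_{\hk},\cF,\cA)\leq C\,d^2\,(1+r)
\Big\{\min_{1\leq k\leq K^-}\max(\omega_k/\gamma_k,\,\delta_k\eps)
+\kappa_\sigma+\eps+\sigma\Big\}.
\]
\end{theo}

\begin{proof}
Fix $f\in\cF$, $A\in\cA$ and $k\leq K^-$. On $\Omega$, apply
Lemma~\ref{lem:key} with this $k$; Proposition~\ref{prop:event} gives
$k\leq\hK$ and $q_k\leq\pen_k\leq9600\,d^2\delta_k\eps$. On $\Omega^c$,
apply the lemma with the index $1$, for which $q_1=0$. By
\eqref{eq:bias}, in both cases
\[
\sqn{\hf_{\hk}-f}\leq3r\,\omega_k/\gamma_k+28800\,d^2\delta_k\eps
+3r\,\ind_{\Omega^c}+R .
\]
Take expectations, insert the bounds for $\E R$ and $\PP(\Omega^c)$, and
minimize over $k$.
\end{proof}

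This contains Theorem~3.6 of \citet{JS12}.\footnote{We follow the meaning
which the notation has in their proofs and illustrations. Read literally,
their theorem has $\delta_k^\lambda$ in place of
$\delta_k^{\sqrt\lambda}$, and their operator class constrains $a_j^4$ in
place of $a_j^2$. These readings are covered too. Since $\lambda_j\leq1$,
we have $\delta_k^{\sqrt\lambda}\leq\delta_k^\lambda$, and
$a_j^4\geq\lambda_j/d$ implies $a_j^2\geq\lambda_j/d$, which is all we use
about $A$.} There the constant may also depend on $\lambda$, and it is
assumed in addition that
\begin{equation}\label{eq:extra}
\sup_{0<\sigma<1}\;\sigma^{-7}\lambda_{M_\sigma+1}^{-1/2}
\exp\big(-\lambda_{M_\sigma+1}/(72\,d\,\sigma)\big)<\infty ,
\end{equation}
where $M_\sigma$ is the largest integer $k\leq\sigma^{-1}$ such that
$4d\lambda_j>\sigma^{1-v_\sigma}$ for all $2\leq j\leq k$.

Independence enters our proof only through the sequence $(\xi_j)$.
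Theorem~\ref{theo:main} therefore remains true if the standard normal
variables $\eta_j$ in \eqref{eq:model} depend arbitrarily on each other
and on the $\xi_j$. Since $\eps\leq\chi_\eps$ and
$\sigma\leq\kappa_\sigma$, we also recover the consequence for adaptation.

\begin{coro}
Under Assumption~\ref{ass}, suppose that
$\min_{k\leq K^-}\max(\omega_k/\gamma_k,\delta_k\eps)$ is bounded by a
constant multiple of $\max(\chi_\eps,\kappa_\sigma)$, uniformly in
$\eps,\sigma\in(0,1)$. Then so is $\cR(\hf_{\hk},\cF,\cA)$.
\end{coro}

Our last illustration shows that \eqref{eq:extra} is a real restriction.

\begin{illu}
Let $\lambda_j=\exp(1-2^{j-1})$ as in Illustration~\ref{illu:cases}, and
take $\sigma=\lambda_n^2$ with $n\geq2$. Then $n\leq\sigma^{-1}$, and
$\sigma^{1-v_\sigma}<\lambda_n$ because $v_\sigma<1/2$. Hence
$M_\sigma\geq n$ and $\lambda_{M_\sigma+1}\leq\lambda_{n+1}=\sigma/e$. The
expression in \eqref{eq:extra} is thus at least $\sigma^{-7}/e$, which
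tends to infinity with $n$. This class is covered by
Theorem~\ref{theo:main}, but not by the original statement.
\end{illu}

\appendix
\section{Proofs}

\subsection{Adaptive estimation (Section~\ref{sec:adaptation})}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
For $j\leq l$, the $j$-th coefficient of $\hf_l-f_l$ is
$(a_jX_j^\dagger-1)[f]_j+\sqrt\eps\,X_j^\dagger\xi_j$. Hence
\[
3V_l\leq6D+6\eps\sum_{j=1}^l\omega_j(X_j^\dagger\xi_j)^2,
\qquad\text{where}\quad
D:=\sum_{j\in\N}\omega_j[f]_j^2\,(a_jX_j^\dagger-1)^2 .
\]
Let $l\geq2$, $S_l:=\xi_1^2+\dots+\xi_l^2$ and
$t_l:=\delta_l^X/\Delta_l^X$. By \eqref{eq:pen} we have
$q_l\geq192\,\eps\Delta_l^Xt_l$, $\Delta_l^X\leq e^{t_l}$ and $t_l\geq l$.
Using $\omega_j(X_j^\dagger)^2\leq\Delta_l^X$ for $j\leq l$, and then
$x\leq e^x$, we get
\[
6\eps\sum_{j=1}^l\omega_j(X_j^\dagger\xi_j)^2-q_l
\leq24\,\eps\,\Delta_l^X\,(S_l/4-8t_l)
\leq24\,\eps\,\Delta_l^X e^{S_l/4-8t_l}
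\leq24\,\eps\,e^{S_l/4-7l}.
\]
Adding the term for $l=1$, we obtain
\[
R\leq6D+6\eps(X_1^\dagger\xi_1)^2+24\,\eps\sum_{l\geq2}e^{S_l/4-7l}.
\]
By \eqref{eq:gauss}, the last term has expectation
$24\eps\sum_{l\geq2}(\sqrt2\,e^{-7})^l\leq\eps$. For the other two terms
we use Lemma~\ref{lem:inverse} below, together with
$a_j^2\geq\lambda_j/d$ and $\E(1+|\eta_j|)^4\leq8(1+\E\eta_j^4)=32$. This
gives
\[
\E D\leq32\,d\sum_{j\in\N}\gamma_j[f]_j^2\;\frac{\omega_j}{\gamma_j}
\min\Big(1,\frac{\sigma}{\lambda_j}\Big)\leq32\,d\,r\,\kappa_\sigma
\]
and, by the Cauchy--Schwarz inequality,
$\E(X_1^\dagger\xi_1)^2\leq d\,\E[(1+|\eta_1|)^2\xi_1^2]
\leq d\sqrt{32\cdot3}\leq10\,d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:event}]
Let $\alpha_j:=\sqrt{\lambda_j/(4d)}$, so that $K^-=K^\alpha$. On $\Omega$
the inequalities \eqref{eq:cap} with $k=K^-$ pass from $\alpha$ to $X$,
whence $\hK\geq K^-$. On $\Omega$ we also have
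$\Delta_k^X\leq4d\,\Delta_k^{\sqrt\lambda}$ for $k\leq K^-$. This yields
$\delta_k^X\leq16d^2\delta_k$, because
$\log(4dx)\leq(1+\log(4d))\log x\leq4d\log x$ for $x\geq3$.

Since $a_j\geq2\alpha_j$, the inequality $|X_j|<\alpha_j$ forces
$\sqrt\sigma\,\eta_j<-\alpha_j$. By \eqref{eq:gauss}, its probability is
at most $\exp(-\alpha_j^2/(2\sigma))$. Now $\alpha_1^2=1/(4d)$, while
$\alpha_j^2>\sigma^{1-v_\sigma}$ for $2\leq j\leq K^-$, and
$K^-\leq\sigma^{-1}$. Therefore
\[
\PP(\Omega^c)\leq e^{-1/(8d\sigma)}
+\sigma^{-1}\exp(-\sigma^{-v_\sigma}/2)\leq(8d+c_0)\,\sigma ,
\]
where $c_0:=\sup_{0<\sigma<1}\sigma^{-2}\exp(-\sigma^{-v_\sigma}/2)$. This
supremum is finite: as $L:=\log(1/\sigma)\to\infty$, we have
$\log(\sigma^{-v_\sigma})\sim L/(8\log L)$, so that eventually
$\sigma^{-v_\sigma}\geq4L$.
\end{proof}

\subsection{Auxiliary result}

\begin{lem}\label{lem:inverse}
For every $j\in\N$,
\[
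|X_j^\dagger|\leq\frac{1+|\eta_j|}{a_j}\qquad\text{and}\qquad
|a_jX_j^\dagger-1|\leq(1+|\eta_j|)^2
\min\Big(1,\frac{\sqrt\sigma}{a_j}\Big).
\]
\end{lem}

\begin{proof}
Put $u:=|X_j|\vee\sqrt\sigma$ and $w:=1+|\eta_j|$. Then
$|X_j^\dagger|\leq1/u$. Moreover, $|a_jX_j^\dagger-1|$ equals
$\sqrt\sigma|\eta_j|/u$ if $X_j^2\geq\sigma$ and $\sqrt\sigma/u$
otherwise, so it is at most $\sqrt\sigma\,w/u$. Finally,
$a_j\leq|X_j|+\sqrt\sigma|\eta_j|\leq uw$ and $\sqrt\sigma\leq uw$. Thus
$1/u\leq w/(a_j\vee\sqrt\sigma)$, and both claims follow.
\end{proof}

\end{document}
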